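# A Sharp Threshold for the Genuine Nonlocality of Noisy Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every connected network of entangled sources violates a semiquantum Bell inequality obeyed by fully classical networks. For mixed states, however, the nonlocality need not involve all parties. We determine when it does, for arbitrary link states and arbitrary graphs of large edge connectivity. A link in the state ρ behaves like a perfect link that is erased with probability exp(−E), where E is the reverse relative entropy of entanglement of ρ. The largest normalized violation of biseparability jumps from nearly 0 to nearly 1 exactly where the erased graph becomes connected. In particular, edge connectivity (2+o(1)) ln n/E suffices for every n-party network, and the constant 2 is optimal. We also give bounds for multipartite sources and a device-independent test at logarithmic connectivity. For isotropic links we locate a second sharp threshold, at which genuine multipartite entanglement vanishes altogether.

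## I. Introduction

In a semiquantum Bell test the questions are quantum states and the measurement devices are untrusted. Buscemi showed that such tests reveal every entangled state [2]. Luo used them to prove that every connected network of entangled sources is multipartite nonlocal, in the sense that no network of fully separable sources reproduces its correlations [1]. A single entangled source is enough for that conclusion. Ref. [1] also asserts the stronger property of *genuine* nonlocality [3], which excludes every mixture of models that split the parties into two groups.

For pure states the stronger property is now understood. Connected networks of bipartite pure entangled states have it [4], and so do all genuinely entangled pure states [5], in both cases against models that are no-signalling within each group. For mixed states the assertion is false, because large trees of noisy links are biseparable, whereas complete graphs with little noise are not [6].

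The best results we know between these extremes concern isotropic links. Lledó, Palazuelos and de Vicente [7] proved biseparability when the maximum degree is o(log n). They proved genuine multipartite entanglement (GME) at low noise when the minimum degree is Ω(n), and for special graphs of degree O(n^α). Qiu, Tong and Yu [8] obtained GME for every entangled isotropic link when all degrees exceed cn with c > 1/2. On the device-independent side, Miethlinger et al. [9] related genuine nonlocality to parallel repetition across a minimum cut. Their game requires a win on every link, so its quantum winning probability decays with the size of a noisy network. These results leave a gap between logarithmic and polynomial connectivity, and they give no threshold for general link states.

Here we find the threshold, with its exact constant. The result covers every entangled link state of full rank, including bound entangled states. It assumes nothing about the graph except that its edge connectivity exceeds a constant independent of n.

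The positive direction rests on the generalized quantum Sanov theorem of Lami, Berta and Regula [10]. The converse hides a separable cut at a random place in the network. This follows the idea of the convex-split lemma [11], but the possible places now overlap. The graph arguments build on the merging process of Lomonosov and Polesskii [12] and on Karger's counting of cuts by tree packings [13].

## II. Results

*Networks and cuts.* Fix a finite family 𝓕 of finite-dimensional states, each on at most r subsystems. A network G has n ≥ 2 parties and finitely many independent sources. Source e prepares a state ρ_e ∈ 𝓕 and sends its subsystems to distinct parties. Several sources may serve the same parties. The joint state is ρ_G = ⊗_e ρ_e. A bipartite source is called a link.

A *cut* M is an unordered division of the parties into two nonempty groups. Its *boundary* ∂M is the set of sources that reach both groups. The *edge connectivity* is λ = min_M |∂M|. A state is *biseparable* (BS) if it is a mixture of states each of which is a product across some cut. Otherwise it is GME.

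In a semiquantum test, party v receives a state labelled a_v from a finite list, measures it together with its share, and outputs x_v. A Bell expression is a real linear form ℘ = Σ γ_{a,x} P(x|a). We call it *normalized* if 0 ≤ ℘ ≤ 1 for all shared quantum states and all local measurements. Let ℘_BS be its supremum over biseparable states of any dimension and all local measurements.

**Definition 1.** The *genuine nonlocality* 𝒩(ρ) is the supremum of ℘ − ℘_BS over normalized expressions and local measurements on ρ.

The standard conversion of entanglement witnesses into semiquantum tests [14] gives

$$\mathcal N(\rho)=\min_{\sigma\in \mathrm{BS}}\tfrac12\|\rho-\sigma\|_1 ,\tag{1}$$

as we check in Appendix A1.

**Definition 2.** Give each source a finite weight w_e > 0 that depends only on which member of 𝓕 it prepares. For s > 0, erase each source independently with probability exp(−s w_e). Let u(s) be the probability that the remaining network is disconnected. The *connectivity threshold* s_c is defined by u(s_c) = 1/2.

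**Genuine nonlocality of all highly connected networks.** For a bipartite state, the reverse relative entropy of entanglement [15] is

$$E(\rho)=\min_{\sigma\ \text{separable}}D(\sigma\|\rho),\qquad D(\sigma\|\rho)=\operatorname{Tr}\sigma(\ln\sigma-\ln\rho).$$

It is positive exactly when ρ is entangled. It is finite exactly when the support of ρ contains a product vector, for example when ρ has full rank.

**Theorem 1.** *Fix 𝓕, the weights and ε ∈ (0,1). There is a λ₀ such that the following hold for every network with λ ≥ λ₀.*

*(i) Suppose that w_e ≤ E(ρ_e) for every source and every bipartition of its subsystems. If s_c ≤ 1 − ε, then 𝒩(ρ_G) ≥ 1 − ε.*

*(ii) Suppose that w_e ≥ E(ρ_e) for every source and every bipartition of its subsystems. If s_c ≥ 1 + ε, then 𝒩(ρ_G) ≤ ε.*

For links with 0 < E < ∞, both parts apply with w_e = E(ρ_e), so the threshold is exact. The same holds for multipartite sources whose bipartitions all have the same finite positive E. Hybrid networks are covered too, since adding fully separable sources does not change (1).

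**Corollary 1.** *Consider networks of identical links with 0 < E < ∞, where n → ∞ and λ → ∞.*

*(a) If λ ≥ (2+ε) ln n/E, then 𝒩 → 1. The constant 2 cannot be lowered.*

*(b) If every party has at most (1−ε) ln n/E links, then 𝒩 → 0.*

*(c) On hypercubes, 𝒩 → 1 if E > ln 2, and 𝒩 → 0 if E < ln 2.*

**Device-independent nonlocality.** Quantum questions are unnecessary when the links are Bell nonlocal. In a *Svetlichny model* [3], shared randomness selects a cut, and the answers of each group may depend on all questions to that group. Write d(x‖y) for the binary relative entropy.

**Theorem 2.** *Let every link carry a state that wins a finite two-player game with probability ω_q, larger than the classical value ω_c. Give the links a weight w ≤ d(ω_c‖ω_q). For every ε ∈ (0,1) there is a λ₀ such that, if λ ≥ λ₀ and s_c ≤ 1 − ε, some n-player game with classical questions is won by ρ_G with probability at least 1 − ε, and by every Svetlichny model with probability at most ε.*

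Thus λ ≥ (2+ε) ln n/w suffices for large n. By Corollary 1(b), the order log n is optimal when E < ∞. Every distillable state has a Bell nonlocal tensor power [16], so Theorem 2 also applies when each link holds a suitable fixed number of copies of any distillable state.

**Exact biseparability of isotropic networks.** Theorem 1(ii) leaves room for a very small amount of GME. For isotropic links we can say where this too disappears. Let Φ project onto a maximally entangled state in dimension d, and put

$$\rho_F=F\,\Phi+(1-F)\frac{\mathbb 1-\Phi}{d^2-1},\qquad \frac1d<F<1.$$

**Theorem 3.** *Let every link carry ρ_F and have weight w = ln[(d−1)F/(1−F)]. For every ε ∈ (0,1) there is a λ₀ such that, for λ ≥ λ₀, the state ρ_G is GME if s_c ≤ 1 − ε and biseparable if s_c ≥ 1 + ε.*

This closes the gap of Ref. [7] for graphs of growing edge connectivity. Twirling gives E(ρ_F) = d(1/d‖F), which is smaller than w, so the two thresholds differ. A large hypercube of two-qubit isotropic links therefore has three regimes:

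| Link fidelity | Network state |
|---|---|
| F < 2/3 | biseparable |
| 2/3 < F < (2+√3)/4 | GME, but 𝒩 → 0 |
| F > (2+√3)/4 | 𝒩 → 1 |

## Discussions

Theorem 1 replaces the qualitative statement of Ref. [1] with a criterion for genuine nonlocality that has matching upper and lower bounds. The link state enters through a single-copy convex optimization, and the graph enters through classical percolation.

The results have several limits.

- The constant λ₀ is not explicit, because the Sanov theorem is asymptotic.
- For multipartite sources with unequal values of E across their bipartitions, the two parts of Theorem 1 only bracket the transition.
- The semiquantum expression may have large coefficients, so we make no claim about its sample complexity. Theorem 2 has no such issue, but we do not know its optimal constant.
- We do not address the claims of Ref. [1] about activation by entanglement swapping.

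## Appendix A: Proof of Theorem 1

For a set S of sources, write w(S) = Σ_{e∈S} w_e and ρ_S = ⊗_{e∈S} ρ_e. Let w_min and w_max be the extreme weights. "Large" and o(1) refer to λ → ∞, uniformly over networks, with 𝓕, the weights and ε fixed.

### A1: Proof of Eq. (1)

Fix a normalized expression and the measurements. Then ℘ = Tr(T′ρ) for some operator 0 ≤ T′ ≤ 𝟙, and ℘_BS ≥ Tr(T′σ) for every σ ∈ BS. This gives "≤" in (1).

Conversely, the minimax theorem gives an operator 0 ≤ T ≤ 𝟙 such that Tr Tρ − max_{σ∈BS} Tr Tσ equals the right side of (1). Give each party a tomographically complete list of inputs on a copy of its Hilbert space. Let τ^a be the product input and D₀ the total dimension. Let the outputs label local Weyl operators, with tensor product U_x. Choose real coefficients such that

$$\sum_a\gamma_{a,x}\tau^a=D_0^{-1}(U_x^\dagger TU_x)^{\mathsf T}.$$

Any strategy induces a POVM {N_x} on the inputs. Its value is ℘ = Tr Tσ_eff, where σ_eff = D₀⁻¹ Σ_x U_x N_x^𝖳 U_x† is a state. Hence ℘ is normalized. If the shared state is a product across a cut, so is σ_eff. Local Bell measurements on ρ give N_x = D₀⁻¹(U_x†ρU_x)^𝖳, and hence σ_eff = ρ. This gives "≥". ∎

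### A2: The merging process

Switch on each source at an independent exponential time of rate w_e. The sources that are on at time s have the law in Definition 2. Let c(s) be the number of connected components they form.

A cut is *closed* at time s if no source in its boundary is on. A *packing* is a family of cuts with pairwise disjoint boundaries. The expected number of closed cuts is

$$Z(s)=\sum_M \exp[-s\,w(\partial M)]=\mathbb E\big[2^{c(s)-1}-1\big].$$

Suppose that at some moment there are i ≥ 2 components, and W sources meet more than one of them. Each component defines a cut that is closed now and was closed at all earlier times. The boundary sizes of these cuts sum to at most rW, so W ≥ iλ/r. The next merger occurs at rate at least w_min W and lowers the number of components by at least one.

**Lemma 1.** *Fix δ > 0. If u(s) ≤ 1/2, then Z(s+δ) = o(1).*

**Proof.** Let Y be the largest size of a packing of cuts closed at time s. Such a packing gives Y disjoint occurrences of the monotone event "disconnected". The van den Berg–Kesten inequality [17] bounds the probability of y disjoint occurrences by u(s)^y ≤ 2^{−y}. Therefore 𝔼 exp(Y/2) < 6.

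Condition on the configuration at time s, and assume Y ≥ 1, since otherwise it is connected. At a later moment with i components, join two components if they share a source. This graph has at most r²W/2 edges. By Turán's theorem it has an independent set of size at least i²/(r²W+i) ≥ i²/(2r²W). That set gives a packing, so its size is at most Y. The merging rate is therefore at least

$$\mu_i=b\max\{i\lambda,\ i^2/Y\},\qquad b=w_{\min}/(2r^2).$$

Fix j ≥ 2. The waiting time H_j until fewer than j components remain is stochastically dominated by a sum of independent exponential variables with rates μ_i, i ≥ j. Put J = max{j, λY}. Splitting the following sum at J gives

$$\sum_{i\ge j}\mu_i^{-1}\le\frac{2+\ln(J/j)}{b\lambda}.$$

Take θ = bjλ/2, so that θ ≤ μ_i/2 for all i ≥ j. Then

$$\mathbb E\exp(\theta H_j)\le\exp\Big(2\theta\sum_{i\ge j}\mu_i^{-1}\Big)\le(8J/j)^j .$$

Also J/j ≤ 2λ exp[Y/(2j)]. Markov's inequality, followed by averaging over the configuration at time s, yields

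$$\Pr[c(s+\delta)\ge j]\le6\,[16\lambda\exp(-b\delta\lambda/2)]^j .$$

Hence Z(s+δ) ≤ 6 Σ_{j≥2} [32λ exp(−bδλ/2)]^j = o(1). ∎

For an integer t, put m_t = ⌈exp(t^{0.9})⌉. Let A_t be the event that at time 1 there is a packing of m_t closed cuts, each with boundary size at most t.

**Lemma 2.** *If u(1+ε) ≥ 1/2 and λ is large, then Pr(A_t) ≥ 1/(4t²) for some t ≥ λ.*

**Proof.** Condition on a configuration at time 1 for which no A_t with t ≥ λ holds. At a later moment with i ≥ 2 components, put t = ⌈2rW/i⌉. Then λ ≤ t ≤ 4rW/i.

At least i/2 components have boundary size at most t. Each of them shares a source with at most (r−1)t others. Greedy selection gives a packing of at least i/(2rt) of them. Since A_t fails, i < 2rt·m_t ≤ exp(2t^{0.9}). Combining this with t ≥ λ gives

$$W\ge\frac{it}{4r}\ge\frac{i}{4r}\,\lambda^{1/20}\Big(\frac{\ln i}{2}\Big)^{19/18}.$$

The series Σ_{i≥2} 1/[i(ln i)^{19/18}] converges. So the expected time until the network is connected is O(λ^{−1/20}). By Markov's inequality,

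$$\tfrac12\le u(1+\varepsilon)\le\sum_{t\ge\lambda}\Pr(A_t)+o(1).$$

The last sum is at least 1/4 for large λ. The claim follows because Σ_{t≥2} t^{−2} < 1. ∎

### A3: Proof of part (i)

We use the generalized quantum Sanov theorem [10] in the following form. Let ρ be bipartite, let w ≤ E(ρ) be finite and positive, and let η > 0. For all sufficiently large k there is an operator 0 ≤ Q ≤ 𝟙 on k copies such that

$$\operatorname{Tr}Q\rho^{\otimes k}\le\exp[-(1-\eta)wk],\qquad \operatorname{Tr}Q\sigma\ge1-\eta .$$

Here σ is any state that is separable between the two sides of the k copies.

Put L = 2^r|𝓕| and η = ε/(8L). Choose k₀ so that this statement holds for k ≥ k₀, for every member of 𝓕 and every bipartition.

Given a cut M, sort the sources of ∂M by their state and by which subsystems lie on a chosen side. There are at most L classes. Let Q_M be the tensor product of the operators Q for the classes of size at least k₀, with the identity elsewhere. For σ separable across M, and λ large,

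$$\operatorname{Tr}(\mathbb 1-Q_M)\sigma\le L\eta,\qquad \operatorname{Tr}Q_M\rho_G\le\exp[-(1-2\eta)\,w(\partial M)].\tag{A1}$$

The second bound holds because the omitted classes have total weight at most Lk₀w_max ≤ ηw(∂M).

The operators Q_M need not commute. To combine them, let T be the spectral projector of Σ_M Q_M for the interval [0,η]. Since s_c ≤ 1−ε and 2η ≤ ε/2, Lemma 1 gives

$$\operatorname{Tr}(\mathbb 1-T)\rho_G\le\eta^{-1}\sum_M\operatorname{Tr}Q_M\rho_G\le\eta^{-1}Z(1-\varepsilon/2)=o(1).$$

On the other hand, ‖TQ_M‖² = ‖TQ_M²T‖ ≤ η. For σ separable across M, (A1) then gives

$$\|T\sigma^{1/2}\|_2\le\|TQ_M\|+\|(\mathbb 1-Q_M)\sigma^{1/2}\|_2\le\sqrt\eta+\sqrt{L\eta}.$$

So Tr Tσ ≤ 4Lη = ε/2, and by convexity this holds for all σ ∈ BS. Equation (1) gives 𝒩(ρ_G) ≥ 1−ε for large λ. ∎

### A4: A well-spread random cut

**Lemma 3.** *Let a network have edge connectivity at least k ≥ 2, and let C be a set of at most t sources. As M ranges over the cuts with |∂M| ≤ t, the set ∂M ∩ C takes at most k(2rt+1)^{3rt/k} values.*

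**Proof.** Replace each source by a path through its parties. The resulting multigraph is k-edge-connected. By the Nash-Williams–Tutte theorem [18], it contains ⌊k/2⌋ ≥ k/3 edge-disjoint spanning trees. A cut with |∂M| ≤ t crosses at most rt edges, so it crosses one of these trees at most 3rt/k times.

Let U be the set of parties served by C, so |U| ≤ rt. In a fixed tree, the smallest subtree containing U splits at U and at its branch points into at most 2rt paths. The paths that are crossed an odd number of times determine how M divides U, and hence determine ∂M ∩ C. There are at most 3rt/k such paths. Counting their possible choices, and the choice of tree, proves the bound. ∎

**Lemma 4.** *If s_c ≥ 1+ε and λ is large, there are t ≥ λ and a probability distribution ν on cuts with boundary size at most t such that:*

*(a) ν(S ⊆ ∂M) ≤ exp[−t^{0.8}/2 − w(S)] for every nonempty set S of sources;*

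*(b) for each M in the support of ν, the family 𝒯_M = {∂M ∩ ∂M′ : M′ ∈ supp ν} has at most exp(t^{0.4}) members.*

**Proof.** Take t from Lemma 2. Put k = ⌊t^{2/3}⌋ and N = ⌈exp(t^{0.8})⌉. Choose a maximal packing of cuts with boundary size at most k.

*Case 1: the packing has at least N members.* Let ν be uniform on it. Then ν(S ⊆ ∂M) ≤ 1/N, and this probability is zero unless w(S) ≤ w_max k ≤ t^{0.8}/2. This proves (a). Each 𝒯_M has two members, which proves (b).

*Case 2: it has fewer than N members.* The union K of its boundaries has at most kN ≤ m_t/2 sources. Sample the configuration at time 1 conditioned on A_t, and select a packing of m_t cuts witnessing A_t by a fixed rule. At least m_t/2 of them have boundaries that avoid K. Let M be uniform among those.

A nonempty set S can lie in ∂M only if all its sources are off. It also lies in at most one of the candidate boundaries. Hence

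$$\nu(S\subseteq\partial M)\le4t^2\exp[-w(S)]\cdot\frac{2}{m_t},$$

which implies (a).

Now contract every source in K by identifying its parties. The cuts of the contracted network are exactly the cuts whose boundaries avoid K. By maximality, they all have boundary size greater than k. Lemma 3, applied to the contracted network, gives ln|𝒯_M| = O(t^{1/3} ln t). This proves (b). ∎

### A5: Proof of part (ii)

Take t and ν from Lemma 4. Fix M in the support of ν and write C = ∂M.

For e ∈ C, choose a state σ_e that is separable across the bipartition induced by M and satisfies D(σ_e‖ρ_e) ≤ w_e. Use one fixed choice for each member of 𝓕 and each bipartition. Write σ_S = ⊗_{e∈S} σ_e for S ⊆ C. The state

$$\omega_M=\sigma_C\otimes\bigotimes_{e\notin C}\rho_e$$

is separable across M, so ω = 𝔼_ν ω_M is biseparable. We show that ω is close to ρ_G. Each σ_e is supported in the support of ρ_e. We restrict to these supports, where ρ_G is invertible.

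*Step 1: truncation.* Take spectral decompositions

$$\sigma_e=\sum_xp_e(x)|x\rangle\langle x|,\qquad \rho_e=\sum_yq_e(y)|y\rangle\langle y| ,$$

whose bases may differ. Put h_e = −Tr σ_e ln σ_e and g_e = −Tr σ_e ln ρ_e, so that g_e − h_e ≤ w_e. Write h(S) and g(S) for their sums over S, and put α = t^{3/4}.

Let σ′ be the part of σ_C on those product eigenvectors |x⟩ that satisfy

$$\prod_{e\in S}p_e(x_e)\le\exp[-h(S)+\alpha]\quad\text{for all }S\in\mathcal T_M.$$

Let Π project onto the span of those product eigenvectors |y⟩ of ρ_C that satisfy

$$\prod_{e\in S}q_e(y_e)\ge\exp[-g(S)-\alpha]\quad\text{for all }S\in\mathcal T_M.$$

Define σ̃ = Πσ′Π.

Measuring σ_C in either product basis gives independent outcomes. The variables −ln p_e(x_e) and −ln q_e(y_e) are uniformly bounded, with means h_e and g_e. Hoeffding's inequality and Lemma 4(b) show that both Tr(σ_C − σ′) and Tr(𝟙−Π)σ_C are at most

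$$\xi=\exp(t^{0.4}-c_0\sqrt t\,)=o(1),$$

where c₀ > 0 is a constant. The gentle measurement bound ‖σ_C − Πσ_CΠ‖₁ ≤ 2√ξ then gives

$$\|\sigma_C-\tilde\sigma\|_1\le2\sqrt\xi+\xi=:\xi'.\tag{A2}$$

*Step 2: the marginals.* We claim that

$$\operatorname{Tr}_{C\setminus S}\tilde\sigma\le\exp[w(S)+2\alpha]\,\rho_S\qquad\text{for all }S\in\mathcal T_M.\tag{A3}$$

By construction, σ′ ≤ exp[−h(S)+α] 𝟙_S ⊗ σ_{C∖S}. Write Π = Σ_z Π_z ⊗ |z⟩⟨z|, where z runs over the product eigenbasis of ρ_{C∖S}. Each projector Π_z satisfies Π_z ≤ exp[g(S)+α] ρ_S. Taking the partial trace in the basis |z⟩ gives

$$\operatorname{Tr}_{C\setminus S}\tilde\sigma\le\exp[-h(S)+\alpha]\sum_z\langle z|\sigma_{C\setminus S}|z\rangle\,\Pi_z\le\exp[g(S)-h(S)+2\alpha]\,\rho_S .$$

This proves (A3).

*Step 3: the second moment.* Let ω̃_M be ω_M with σ_C replaced by σ̃, and put ω̃ = 𝔼_ν ω̃_M. On Hermitian operators define

$$\langle X,X'\rangle=\operatorname{Tr}\big(X\rho_G^{-1/2}X'\rho_G^{-1/2}\big).$$

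Hölder's inequality gives ‖X‖₁² ≤ ⟨X,X⟩.

Take M and M′ in the support of ν, and put C′ = ∂M′ and S = C ∩ C′. The positive operator ρ_G^{−1/2} ω̃_{M′} ρ_G^{−1/2} acts as the identity outside C′. So ⟨ω̃_M, ω̃_{M′}⟩ depends on ω̃_M only through its marginal on C′, which is (Tr_{C∖S} σ̃) ⊗ ρ_{C′∖S}.

If S is empty, this marginal is at most ρ_{C′}, and the inner product is at most 1. Otherwise (A3) bounds the inner product by exp[w(S)+2α]. Averaging over M′ and then over M, Lemma 4 gives

$$\langle\tilde\omega,\tilde\omega\rangle\le1+\mathbb E_M\!\!\sum_{\emptyset\ne S\in\mathcal T_M}\!\!\nu(S\subseteq\partial M')\exp[w(S)+2\alpha]\le1+\exp\!\big(t^{0.4}+2t^{3/4}-t^{0.8}/2\big).$$

The right side is 1+o(1), because t ≥ λ. By (A2), Tr ω̃ ≥ 1−ξ′. Therefore

$$\|\tilde\omega-\rho_G\|_1^2\le\langle\tilde\omega,\tilde\omega\rangle-2\operatorname{Tr}\tilde\omega+1=o(1).$$

Finally, ‖ω − ω̃‖₁ ≤ ξ′ by (A2). Equation (1) gives 𝒩(ρ_G) = o(1). ∎

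### A6: Proof of Corollary 1

Take w = E.

(a) With i components, the merging rate is at least iλw/2. This is the total rate of i independent clocks of rate λw/2. So u(s) is at most the probability that at least two of n such clocks have not rung by time s. This gives the classical bound [12,13]

$$u(s)\le\binom n2\exp(-sw\lambda),$$

and hence s_c ≤ 2 ln n/(wλ). Theorem 1(i) applies.

For optimality, take a ring with λ/2 parallel links between neighbours. It is disconnected exactly when at least two of its n bundles are erased. Thus s_c = (2+o(1)) ln n/(wλ), and Theorem 1(ii) gives 𝒩 → 0 if λ ≤ (2−ε) ln n/E.

(b) There are Ω(n/ln n) pairwise nonadjacent parties. At s = 1+ε/2 they are isolated independently, each with probability at least n^{−1+ε/2}. Hence u(1+ε/2) → 1, and Theorem 1(ii) applies.

(c) The hypercube has λ = log₂ n. It stays connected with probability tending to 1 for erasure probabilities below 1/2, and tending to 0 for those above 1/2 [19]. Hence s_c → (ln 2)/E. ∎

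## Appendix B: Proof of Theorem 2

Choose θ ∈ (ω_c, ω_q) with d(θ‖ω_q) ≥ (1−ε/2)w. The referee plays an independent copy of the two-player game on every link. The players win if, for every cut M, they win at least θ|∂M| of the games on ∂M.

Players who use the given quantum strategy on each link win these games independently. By the Chernoff bound and Lemma 1, they lose with probability at most Z(1−ε/2) = o(1).

For soundness we use Rao's concentration theorem [20]. For every finite game and every θ′ > ω_c, there is a c₁ > 0 such that classical players win more than θ′k of k parallel copies with probability at most 2 exp(−c₁k).

By convexity, it suffices to consider a Svetlichny model with a fixed cut M and deterministic answers. Put θ′ = (θ+ω_c)/2 and Δ = θ−θ′. Divide ∂M into two classes, of sizes k₁ and k₂, according to which group holds the first player of the link.

If the network game is won, then in some class i the number of wins exceeds θ′k_i by at least Δ|∂M|/2. In particular k_i ≥ Δλ/2. Once the questions on all other links are fixed, the two groups are ordinary classical players of the k_i games in that class. The winning probability is therefore at most 4 exp(−c₁Δλ/2) = o(1). ∎

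## Appendix C: Proof of Theorem 3

Put q = exp(−w) = (1−F)/[(d−1)F].

### C1: Genuine multipartite entanglement

Let B = (𝟙−Φ)/(d−1), and let Γ denote partial transposition. The operators Φ^Γ and B^Γ commute. On the symmetric subspace both equal 1/d. On the antisymmetric subspace they equal −1/d and (d+1)/[d(d−1)], respectively. Hence (B^{⊗k} − Φ^{⊗k})^Γ ≥ 0 for every k.

Define

$$\mathcal W=\sum_M\Big(\bigotimes_{e\in\partial M}B\Big)\otimes\Big(\bigotimes_{e\notin\partial M}\Phi\Big)-\bigotimes_e\Phi .$$

Let σ be a product across M. Projecting the links outside ∂M onto Φ leaves a positive product operator across M. So the expectation of the term M in σ is at least that of ⊗_e Φ. All other terms of the sum are positive. Thus Tr 𝒲σ ≥ 0 on BS.

Since Tr Bρ_F = qF, a network with m links has Tr 𝒲ρ_G = F^m (Z(1)−1). If s_c ≤ 1−ε and λ is large, this is negative by Lemma 1. Hence ρ_G is GME.

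### C2: Biseparability

Assume s_c ≥ 1+ε. Let M₀ be a cut whose boundary C has size λ. Let ζ > 0 be the probability that, at time 1, no closed cut has a boundary avoiding C.

*The probability ζ is very small.* Take t from Lemma 2. Let Y_t be the largest size of a packing of cuts that are closed at time 1 and have boundary size at most t. If Y_t > λ, one of these boundaries avoids C.

Changing one link changes Y_t by at most one, and the event Y_t ≥ y is certified by at most ty links. For such a variable, Talagrand's inequality [21, Theorem 7.7.1] states that

$$\Pr[Y_t\le y-x\sqrt{ty}\,]\,\Pr[Y_t\ge y]\le\exp(-x^2/4).$$

Take y = m_t and x√(ty) = m_t/2. Let κ = (1−F)/(d²−1) be the smallest eigenvalue of ρ_F. For large λ,

$$\zeta\le\Pr[Y_t\le m_t/2]\le4t^2\exp[-m_t/(16t)]\le\kappa^\lambda.\tag{C1}$$

*The decomposition.* Call an operator *diagonal* if it is a nonnegative combination of tensor products of Φ and 𝟙−Φ over links. A diagonal operator on links outside ∂M is separable across M.

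Write ρ_F = ρ₀ + ρ₁, where ρ₁ = (1−q)FΦ. After normalization, ρ₀ is isotropic with fidelity 1/d, so it is separable [22]. Expand the state of the links outside C as

$$\rho_{\rm out}=\bigotimes_{e\notin C}(\rho_0+\rho_1)=R_0+R_1 .$$

Here R₀ collects the terms in which the links carrying ρ₀ contain the boundary of some cut, and R₁ collects the others.

Fix one tensor product of Φ's and (𝟙−Φ)'s. Its coefficient in R₁, divided by its coefficient in ρ_out, is the probability that a random set of links outside C contains no boundary. This set contains every link carrying 𝟙−Φ, and each link carrying Φ independently with probability q. By monotonicity the probability is at most ζ. Hence ρ_out − R₁/ζ is diagonal.

The operator X = ρ_C − κ^λ𝟙 is also diagonal, and ‖X‖₂ ≤ 1. We have the identity

$$\rho_G=X\otimes R_0+\big(X+\kappa^\lambda\zeta^{-1}\mathbb 1\big)\otimes R_1+\kappa^\lambda\mathbb 1\otimes\big(\rho_{\rm out}-R_1/\zeta\big).$$

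Each summand of the first term is separable across a cut whose boundary carries only ρ₀. The third term is separable across M₀.

For the second term, the Gurvits–Barnum theorem [23] states that 𝟙+X′ is separable whenever X′ is Hermitian and ‖X′‖₂ ≤ 1. By (C1), it applies to X + κ^λζ⁻¹𝟙 after rescaling. Since R₁ is diagonal, the second term is also separable across M₀. Therefore ρ_G is biseparable. ∎

## References

[1] M.-X. Luo, Nonlocality of all quantum networks, arXiv:1806.09758.

[2] F. Buscemi, Phys. Rev. Lett. **108**, 200401 (2012).

[3] G. Svetlichny, Phys. Rev. D **35**, 3066 (1987).

[4] P. Contreras-Tejada, C. Palazuelos and J. I. de Vicente, Genuine multipartite nonlocality is intrinsic to quantum networks, arXiv:2004.01722.

[5] Equivalence of genuine multipartite entanglement and nonlocality for pure states, arXiv:2612.27125.

[6] P. Contreras-Tejada, C. Palazuelos and J. I. de Vicente, Asymptotic survival of genuine multipartite entanglement in noisy quantum networks depends on the topology, arXiv:2106.04634.

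[7] F. Lledó, C. Palazuelos and J. I. de Vicente, Asymptotic robustness of entanglement in noisy quantum networks and graph connectivity, arXiv:2411.12548.

[8] J.-T. Qiu, D. M. Tong and X.-D. Yu, Scalable certification of entanglement in quantum networks, arXiv:2601.07427.

[9] M. Miethlinger, R. Castellano, P. Sekatski and N. Brunner, Superactivation of genuine multipartite Bell nonlocality from two-party entanglement, arXiv:2603.17783.

[10] L. Lami, M. Berta and B. Regula, Asymptotic quantification of entanglement with a single copy, arXiv:2408.07067.

[11] A. Anshu, V. K. Devabathini and R. Jain, Phys. Rev. Lett. **119**, 120506 (2017).

[12] M. V. Lomonosov and V. P. Polesskii, Lower bound of network reliability, Probl. Inf. Transm. (1972).

[13] D. R. Karger, arXiv:cs/9809012; Minimum cuts in near-linear time, J. ACM **47**, 46 (2000).

[14] C. Branciard, D. Rosset, Y.-C. Liang and N. Gisin, Phys. Rev. Lett. **110**, 060405 (2013); D. Rosset et al., Phys. Rev. A **98**, 052332 (2018).

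[15] J. Eisert, K. Audenaert and M. B. Plenio, J. Phys. A **36**, 5605 (2003).

[16] All distillable states are multi-copy Bell nonlocal, arXiv:2612.24527; Distillability implies many-copy Bell nonlocality, arXiv:2612.26335.

[17] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).

[18] R. Diestel, *Graph Theory* (Springer).

[19] P. Erdős and J. Spencer, Evolution of the n-cube, Comput. Math. Appl. **5**, 33 (1979).

[20] A. Rao, Parallel repetition in projection games and a concentration bound, SIAM J. Comput. **40**, 1871 (2011).

[21] N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley).

[22] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999).

[23] L. Gurvits and H. Barnum, Phys. Rev. A **66**, 062311 (2002).
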